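\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\newcommand{\head}[2]{\par\medskip\noindent\textbf{#1\quad #2}\quad}

\title{An elementary proof of Turaev's inequality for 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Turaev's theorem bounding the norm on the
1-cohomology of a finite 2-complex from below by the twisted
Alexander-Fox norms. A graph on the complex yields a presentation of the
fundamental group, and the theorem follows by estimating one minor of the
Fox matrix from both sides. Neither twisted homology nor Reidemeister
torsion is used.
\end{abstract}

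\section*{Introduction}

We reprove, in full generality, the main theorem of Turaev's paper
\cite{Tu1}. The theorem concerns a finite 2-complex $X$ and compares two
kinds of norms on $H^1(X;\R)$. One measures the Euler characteristics of
graphs dual to a cohomology class. The others measure the spans of the
twisted Alexander-Fox polynomials of $\pi_1(X)$. The theorem is the
2-dimensional counterpart of McMullen's estimate for the Thurston norm
\cite{McM}.

Our proof passes through a number which we call the width of a group
presentation. A graph $\Gamma$ on $X$ gives a presentation of width at most
$-\chi(\Gamma)$. The width controls the span of a minor of the Fox matrix,
as one sees by expanding the determinant. Cramer's rule then compares this
minor with the Alexander-Fox polynomial.

The proof in \cite{Tu1} uses Reidemeister torsion to obtain a divisibility
property of the elementary ideal. It then specializes to one variable along
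a generic primitive class, and interprets the span as the dimension of a
twisted homology module. This dimension is estimated by Mayer-Vietoris
arguments, which are different in two cases. The later treatment in
\cite{Tu2} extends the homological estimate to skew fields and again rests
on Mayer-Vietoris sequences. All these steps are absent here. We stay in
the polynomial ring in several variables, and the correction term in the
theorem appears as the span of a greatest common divisor. One idea of the
original proof is retained: Lemma 4.2 below is a cochain form of the
reduction of weighted graphs in \cite[Lemma 4.4]{Tu1}, with a shorter proof.

The other ingredients also have precedents. Friedl \cite{Fr} replaced the
Mayer-Vietoris argument for 3-manifolds by a direct computation of torsion.
Closest to our argument is the work of Friedl, Silver and Williams
\cite{FSW1}, who bound the degree of the one-variable Wada invariant of an
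HNN extension by inspecting its Fox matrix. There is one stable letter in
their setting. We need several, with different weights, because
norm-minimizing graphs cannot always be chosen connected \cite{FSW2}.
Friedl and Tillmann \cite{FT} read the Newton polytopes of Fox derivatives
off the path traced by the relator, for two generators and one relator.
The identity (4.a) between minors is classical, cf.\ \cite{Fo2},
\cite{Wa}. Our contribution is the width estimate for arbitrary finite
presentations (Proposition 3.3) and the observation that it gives the whole
theorem.

The width estimate also sharpens the bound for presentations in
\cite[Corollary 3.3]{Tu1}. For instance, applied to the usual two-generator
presentation of the figure-eight knot group, it bounds the span of the
Alexander polynomial by the exact value $2$, whereas that corollary gives
$4$.

\section{The Turaev norm of a 2-complex}

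This section and the next one recall from \cite{Tu1} the definitions needed
to state the theorem. Norms may vanish on nonzero vectors.

\head{1.1}{Regular graphs}
Graphs are finite CW-complexes of dimension at most $1$. A space $X$ is a
\emph{finite 2-complex} if it admits a finite 2-dimensional CW-structure and
is locally homeomorphic to cones over graphs. Consider those points of $X$
which have no neighborhood homeomorphic to $\R^2$, but have an open
neighborhood homeomorphic to a line or a closed half-plane. The closure of
this set is the \emph{boundary} $\partial X$. From now on, $X$ is a
connected finite 2-complex with $\partial X=\emptyset$.

A graph $\Gamma\subset X$ is \emph{regular} if it has a closed neighborhood
$\Gamma\times[-1,1]$ in which $\Gamma=\Gamma\times0$. After shrinking this
neighborhood, we may assume that $\Gamma\times(-1,1)$ is open in $X$. A
vertex of $\Gamma$ of valency $0$ or $1$ would belong to $\partial X$. So
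there are no such vertices, and every component of $\Gamma$ has Euler
characteristic $\leq0$. We write $\chi_-(\Gamma)=-\chi(\Gamma)$.

A \emph{coorientation} selects a positive side of each component of
$\Gamma$. We choose the product structure so that the positive sides form
$\Gamma\times(0,1]$. The algebraic intersection number of loops with
$\Gamma$ is then a class $s_\Gamma\in H^1(X;\Z)$.

\head{1.2}{The norm}
By transversality, every $s\in H^1(X;\Z)$ has the form $s_\Gamma$. Put
\[
\|s\|_X=\min\{\chi_-(\Gamma)\mid \Gamma\text{ is a cooriented regular graph
with }s_\Gamma=s\}.
\]
The \emph{Turaev norm} is the continuous homogeneous extension of this
function to $H^1(X;\R)$, see \cite[Sect.~1.3]{Tu1}. The existence of the
extension is needed only to make sense of the theorem for non-integral
classes.

\section{The Alexander-Fox norms of a group}

Let $\pi$ be a finitely presented group, $H=H_1(\pi)$ and $G=H/\Tors H$. We
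regard a class $s\in H^1(\pi;\R)$ as a real-valued homomorphism on $\pi$ or
on $G$, and evaluate it also on words in generators of $\pi$.

\head{2.1}{The polynomials}
Choose a splitting $H=\Tors H\times G$ and a character
$\sigma\colon\Tors H\to\C^*$. If $x\in\pi$ has homology class $fg$ with
$f\in\Tors H$ and $g\in G$, put $\varphi(x)=\sigma(f)g$. This defines a ring
homomorphism $\varphi\colon\Z[\pi]\to\C[G]$. Its target is a Laurent
polynomial ring, and hence a unique factorization domain.

A finite presentation $P=\langle x_1,\dots,x_m:r_1,\dots,r_n\rangle$ of
$\pi$, with $m\geq1$, has the \emph{Fox matrix} $A$ with entries
$A_{ij}=\varphi(\partial r_i/\partial x_j)$. The \emph{twisted
Alexander-Fox polynomial} $\Delta^\sigma(\pi)$ is the greatest common
divisor of the minors of $A$ of order $m-1$. It is $0$ if there is no
nonzero minor of this order; the minor of order $0$ is $1$. Up to units,
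$\Delta^\sigma(\pi)$ is independent of $P$, since the ideal generated by
these minors is \cite{Fo2}. Fox's formula
$r-1=\sum_j(\partial r/\partial x_j)(x_j-1)$, valid in the group ring of the
free group \cite{Fo1}, gives
\begin{equation}
\sum_{j=1}^m A_{ij}\,(\varphi(x_j)-1)=0\qquad\text{for all } i.\tag{2.a}
\end{equation}

\head{2.2}{Spans and norms}
Fix $s\in H^1(\pi;\R)$. For a nonzero $F\in\C[G]$, let $\spn F$ be the
difference between the largest and the smallest value of $s$ on the elements
of $G$ occurring in $F$. Since $\C[G]$ has no zero-divisors, the
$s$-highest part of a product is the product of the $s$-highest parts, and
likewise for the lowest parts. Thus $\spn(FF')=\spn F+\spn F'$. In
particular, a divisor of $F$ has span at most $\spn F$.

The \emph{Alexander-Fox norm} of $s$ is
$\|s\|^\sigma=\spn\Delta^\sigma(\pi)$, with the convention that
$\|s\|^\sigma=0$ when $\Delta^\sigma(\pi)=0$. It is a continuous homogeneous
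function of $s$.

\section{Main theorem}

The statement involves a correction term. If $G$ is infinite cyclic with
generator $t$, put $|s|_0=|s(t)|$; otherwise put $|s|_0=0$. Let
$\delta^1_\sigma$ be $1$ for the trivial character $\sigma$ and $0$ for all
other characters.

\head{3.1}{Theorem}(Turaev \cite[Theorem 3.1]{Tu1})
\textsl{If $X$ is a connected finite 2-complex with empty boundary and
$\pi=\pi_1(X)$, then
\begin{equation}
\|s\|_X\ \geq\ \|s\|^\sigma-\delta^1_\sigma|s|_0 \tag{3.a}
\end{equation}
for all $s\in H^1(X;\R)$ and all characters
$\sigma\colon\Tors H_1(X)\to\C^*$.}

\medskip
We shall derive this in Sect.~4 from a statement about presentations.

\head{3.2}{Widths}
Let $P=\langle x_1,\dots,x_m:r_1,\dots,r_n\rangle$ be a presentation of a
group $\pi$, and let $s\in H^1(\pi;\R)$. Evaluate $s$ on all prefixes of the
word $r_i$, including the empty word and $r_i$ itself. The \emph{width}
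$w_s(r_i)\geq0$ is the largest of these values minus the smallest. The
\emph{width} of $P$ is
\[
w_s(P)=\sum_{i=1}^n w_s(r_i)-\sum_{j=1}^m|s(x_j)|.
\]

\head{3.3}{Proposition}
\textsl{If $\Delta^\sigma(\pi)\neq0$, then for every finite presentation $P$
of $\pi$ and every $s\in H^1(\pi;\R)$,
\begin{equation}
w_s(P)\ \geq\ \|s\|^\sigma-\delta^1_\sigma|s|_0. \tag{3.b}
\end{equation}}

\head{3.4}{Examples}
(1) The values of $s$ on the prefixes of $r_i$ form a closed walk in $\R$,
whose length is at least $2w_s(r_i)$. Hence, if $x_j^{\pm1}$ occurs
$\#(x_j)$ times in the relators, then
\[
\sum_{j=1}^m(\#(x_j)/2-1)\,|s(x_j)|\ \geq\ w_s(P).
\]
So Proposition 3.3 implies \cite[Corollary 3.3]{Tu1}, in which the sum on
the left replaces $w_s(P)$ and all $\#(x_j)\geq2$. (That corollary is
obvious when $\Delta^\sigma(\pi)=0$.)

(2) The figure-eight knot group has the presentation
\[
P=\langle x,y:x^{-1}yxy^{-1}xyx^{-1}y^{-1}xy^{-1}\rangle
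\]
and the Alexander polynomial $t^2-3t+1$. For $s(x)=s(y)=1$ the walk is
$0,-1,0,1,0,1,2,1,0,1,0$. Thus $w_s(P)=3-2=1$ and (3.b) is an equality,
while the sum in (1) equals $3$.

\section{Proof of Theorem 3.1}

\head{4.1}{Proof of Proposition 3.3}
Both sides of (3.b) vanish for $s=0$, so let $s\neq0$. Inverting or
renumbering generators does not change $w_s(P)$. We may therefore assume
that $s(x_j)\geq0$ for all $j$ and that $s(x_m)>0$. Since
$\Delta=\Delta^\sigma(\pi)\neq0$, we can number the relators so that the
first $m-1$ rows of $A$ contain a nonzero minor of order $m-1$. Let $D_j$ be
the determinant of these rows with the $j$-th column deleted. We estimate
the span of $D_m$ from both sides.

\smallskip
\emph{Lower bound.} Put $u_j=\varphi(x_j)-1$ and $d=\gcd(u_1,\dots,u_m)$.
Note that $u_m\neq0$ and $\spn u_m=s(x_m)$. By (2.a) and Cramer's rule,
\begin{equation}
u_mD_j=\pm\,u_jD_m\qquad(j=1,\dots,m).\tag{4.a}
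\end{equation}
Some $D_j$ is nonzero, so $D_m\neq0$. As $\Delta$ divides every $D_j$, the
product $u_m\Delta$ divides every $u_jD_m$, and hence divides $dD_m$. Taking
spans, we get
\[
s(x_m)+\|s\|^\sigma\leq\spn d+\spn D_m.
\]
Modulo $d$, the map $\varphi$ sends all generators of $\pi$, and so all
elements of $\pi$, to $1$. Thus $d$ divides $\sigma(f)-1$ for every
$f\in\Tors H$, and $g-1$ for every $g\in G$. If $\sigma\neq1$, then $d$ is a
unit. If $\rk G\geq2$, then $d$ is again a unit, because $g-1$ and $g'-1$
are coprime for distinct elements $g,g'$ of a basis of $G$. In the remaining
case $\sigma=1$, the group $G$ is infinite cyclic with generator $t$, and
$d$ divides $t-1$. So always $\spn d\leq\delta^1_\sigma|s|_0$, and
\begin{equation}
\spn D_m\ \geq\ \|s\|^\sigma-\delta^1_\sigma|s|_0+s(x_m).\tag{4.b}
\end{equation}

\emph{Upper bound.} Let $a_i$ and $b_i$ be the smallest and the largest
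value of $s$ on the prefixes of $r_i$. Consider an occurrence of
$x_j^{\pm1}$ in $r_i$. The prefixes ending just before and just after it are
equal in the free group to $p$ and $px_j$, in some order, and the occurrence
contributes $\pm p$ to $\partial r_i/\partial x_j$. Hence every $g\in G$
occurring in $A_{ij}$ satisfies
\[
a_i\leq s(g)\leq b_i-s(x_j).
\]
Each term in the expansion of $D_m$ uses every row $i<m$ and every column
$j<m$ exactly once. So every $g$ occurring in $D_m$ satisfies
\[
\sum_{i<m}a_i\ \leq\ s(g)\ \leq\ \sum_{i<m}b_i-\sum_{j<m}s(x_j).
\]
The unused relators have nonnegative widths, and therefore
\begin{equation}
\spn D_m\ \leq\ \sum_{i<m}w_s(r_i)-\sum_{j<m}s(x_j)\ \leq\ w_s(P)+s(x_m).
\tag{4.c}
\end{equation}
Together, (4.b) and (4.c) give (3.b).\qed

\head{4.2}{Lemma}
\textsl{Let $Q$ be a connected graph whose edges $e$ are oriented and carry
numbers $c_e\geq0$. Every integral 1-cochain $k_0$ on $Q$ is cohomologous to
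a cochain $k$ which vanishes on a maximal tree and satisfies
$\sum_ec_e|k(e)|\leq\sum_ec_e|k_0(e)|$.}

\begin{proof}
Among the cochains cohomologous to $k_0$ and satisfying the inequality,
choose $k$ vanishing on as many edges as possible. These edges and all the
vertices of $Q$ form a subgraph $Z$. It suffices to show that $Z$ is
connected. If it is not, let $h$ be the coboundary of the 0-cochain equal to
$1$ on one component of $Z$ and to $0$ elsewhere. Then $h=\pm1$ on a
nonempty set $C$ of edges outside $Z$, and $h=0$ on all other edges. The
function
\[
\lambda\ \mapsto\ \sum_ec_e|k(e)-\lambda h(e)|
=\text{const}+\sum_{e\in C}c_e|\lambda-\lambda_e|,
\qquad\lambda_e=k(e)h(e),
\]
is nonnegative on $\R$ and affine on each interval cut out by the points
$\lambda_e$, $e\in C$. So it attains its minimum at one of these points. The
corresponding cochain $k-\lambda_eh$ satisfies the inequality and vanishes
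on $Z$ and on $e$, contrary to the choice of $k$.
\end{proof}

\head{4.3}{Lemma}
\textsl{Let $\Gamma\subset X$ be a cooriented regular graph and
$s=s_\Gamma$. Then $\pi_1(X)$ has a finite presentation $P$ with
$w_s(P)\leq\chi_-(\Gamma)$.}

\begin{proof}
Put $N=X\setminus(\Gamma\times(-1,1))$. This compact set is a retract of the
open set $X\setminus\Gamma$. A compact neighborhood retract in a finite
CW-complex is a retract of a finite simplicial complex
\cite[Corollaries A.8 and A.10]{Ha}. So $N$ has finitely many components
$N_v$, and their fundamental groups are finitely presented.

Let $Q$ be the dual graph. It has a vertex $v$ for each $N_v$ and an edge
$e$ for each component $\Gamma_e$ of $\Gamma$, directed from the negative
side of $\Gamma_e$ to the positive side. It is connected because $X$ is.
Apply Lemma 4.2 with $c_e=-\chi(\Gamma_e)\geq0$ and $k_0(e)=1$ for all $e$.
We obtain a maximal tree $T\subset Q$ and a cochain $k$, cohomologous to
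$k_0$, such that
\[
k|_T=0\qquad\text{and}\qquad\sum_ec_e|k(e)|\leq\sum_ec_e=\chi_-(\Gamma).
\]

The space $X$ is obtained by attaching the cylinders $\Gamma_e\times[-1,1]$
to $N$, and $\pi_1(\Gamma_e)$ is free of rank $c_e+1$. Join the base points
of the $N_v$ by paths following $T$. Van Kampen's theorem gives the usual
presentation $P$ of the fundamental group of a graph of spaces; no
injectivity of the attaching maps on $\pi_1$ is needed. It consists of
\begin{itemize}
\item[(i)] finitely many generators and relators for each $\pi_1(N_v)$;
\item[(ii)] a generator $t_e$ for each edge $e$ of $Q$, together with the
relator $t_e$ when $e\subset T$;
\item[(iii)] for each $e$, the $c_e+1$ relators
$\alpha\,t_e\,\beta^{-1}t_e^{-1}$, where $\alpha$ and $\beta$ are words in
the generators (i) representing a free generator of $\pi_1(\Gamma_e)$ pushed
to the negative and to the positive side.
\end{itemize}

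The generators (i) are freely homotopic into $N$, so $s$ vanishes on them.
The loop $t_e$ follows the closed path in $Q$ formed by $e$ and paths in
$T$. Its intersection number with $\Gamma$ is the value of $k_0$ on this
closed path, which is also the value of $k$. Thus $s(t_e)=k(e)$. It follows
that the relators (i) and (ii) have width $0$, and that each relator (iii)
has width $|k(e)|$. Hence
\[
w_s(P)=\sum_e(c_e+1)|k(e)|-\sum_e|k(e)|=\sum_ec_e|k(e)|
\leq\chi_-(\Gamma).\qedhere
\]
\end{proof}

\head{4.4}{Proof of Theorem 3.1}
If $\Delta^\sigma(\pi)=0$, the right side of (3.a) is at most $0$ and there
is nothing to prove. Let $\Delta^\sigma(\pi)\neq0$. Both sides of (3.a) are
continuous and homogeneous in $s$, so we may take $s$ integral and nonzero.
Choose a cooriented regular graph $\Gamma$ with $s_\Gamma=s$ and
$\chi_-(\Gamma)=\|s\|_X$, and let $P$ be the presentation given by Lemma
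4.3. By Proposition 3.3,
\[
\|s\|_X=\chi_-(\Gamma)\ \geq\ w_s(P)\ \geq\
\|s\|^\sigma-\delta^1_\sigma|s|_0.\tag*{$\square$}
\]

\end{document}
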